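\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\BetaD}{\mathsf{Beta}}
\newcommand{\topk}{\mathrm{top}_k}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title{A Short Proof of the Lower Bound for\\ Differentially Private Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinke and Ullman showed that privately selecting $k$ nearly best items out of $d$ takes $\Omega(\sqrt{k}\log(d/k))$ samples. They deduced this from a general lower bound for private algorithms whose output is correlated with a beta-distributed population mean. The core of their proof is a fingerprinting lemma, obtained by differentiating the algorithm's expected output and integrating by parts, one column at a time.

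We prove the general lower bound in under a page, for all parameters and with a slightly better constant. A single application of Bayes' rule, in which the algorithm plays no part, replaces the fingerprinting analysis. We also shorten the passage to selection by using a one-sided prior. This removes the tail estimates, and it allows $\delta=1/n$ and any error that is a constant factor below the trivial one.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note gives a simpler proof of the main lower bound of Steinke and Ullman \cite[Theorem~3]{SU17}, stated below as Theorem~\ref{thm:main}. The problem behind that bound is private top-$k$ selection. Each of $n$ individuals holds a row in $\zo^d$, drawn from a product distribution with unknown mean $p$. An algorithm reads the rows and must name $k$ columns whose means have nearly the largest possible sum. Its \emph{error} is the expected shortfall from that sum, and is trivially at most $k$.

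Under differential privacy \cite{DMNS06}, the exponential mechanism \cite{MT07} applied $k$ times achieves error $k/10$ from $O(\sqrt{k}\log d)$ rows, ignoring the dependence on the privacy parameters. Steinke and Ullman proved a matching lower bound. We obtain it in the following form.

\begin{thm}[Informal version of Corollary~\ref{cor:topk}]\label{thm:informal}
Let $\eta\in(0,1]$ be a constant and let $d/k$ be sufficiently large. A $(1,1/n)$-differentially private algorithm for top-$k$ selection with error at most $(1-\eta)k$ on every product distribution needs $n=\Omega(\sqrt{k}\log(d/k))$ rows.
\end{thm}

The result of \cite[Theorem~1]{SU17} corresponds to $\eta=9/10$, with the stricter privacy requirement $\delta=1/(nd)$.

\subsection{Techniques}\label{sec:techniques}

The main theorem concerns any private algorithm whose output is correlated with the population mean.

\begin{thm}[Main Lower Bound {\cite[Theorem~3]{SU17}}]\label{thm:main}
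Let $n,d\in\mathbb{N}$ and $\beta,\gamma,k>0$. Draw $P\in[0,1]^d$ with independent $\BetaD(\beta,\beta)$ coordinates. Given $P$, draw $X\in(\zo^d)^n$ with independent entries $X_i^j$ of mean $P^j$. If $M:(\zo^d)^n\to[-1,1]^d$ is $\bigl(1,\frac{\beta\gamma k}{nd}\bigr)$-differentially private and
\[
\E\|M(X)\|_2^2=k,\qquad \E\sum_{j=1}^d M(X)^j\Bigl(P^j-\frac12\Bigr)\ge\gamma k,
\]
then $n\ge\gamma\beta\sqrt{k}$.
\end{thm}

\subsubsection*{Outline of the Argument}

Let $S$ be the vector of column sums of $X$. The posterior mean of $P^j$ is $(S^j+\beta)/(n+2\beta)$. The useful way to write this formula is
\[
\E\bigl[S-nP\bigm|X\bigr]=\E\bigl[2\beta\,(P-\tfrac12\one)\bigm|X\bigr].
\]
Thus anything computed from $X$ has the same expected inner product with the sampling error $S-nP$ as with the signal $2\beta(P-\frac12\one)$. For $M(X)$, accuracy makes this common value at least $2\beta\gamma k$. Privacy lets each of the $n$ rows contribute at most $\sqrt{k}+\delta d$ to it. Since $n\delta d=\beta\gamma k$, the theorem follows.

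\subsection{Relationship to Earlier Proofs}\label{sec:related}

Bounding the correlation between the output and the rows from both sides is the fingerprinting, or tracing, method \cite{BUV14,DSSUV15}. We use the same statistic as \cite{SU17}. Their lower bound on it has three stages. They prove a formula for the derivative in $p$ of the expectation of an arbitrary function of $n$ coins of bias $p$ (their Lemma~9, after \cite{SU15,DSSUV15}). They integrate it by parts against the beta density (Lemma~10). Finally, they reduce $M$ to such a function by averaging out all columns but one (Lemma~11). Later work with beta priors, such as \cite{VHADLR25}, takes the same route. Lemma~\ref{lem:accuracy} replaces all three stages and uses only the mean of a beta distribution. For selection, Proposition~\ref{prop:top} replaces their tail bound and second-moment argument (Lemma~6 and Proposition~5) by Jensen's inequality.

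The Bayesian viewpoint is not new. Steinke and Ullman themselves give the posterior mean as intuition \cite[Section~1.1]{SU17}. Their sketch approximates being selected by having a large empirical mean, and their proof does not follow it. Our point is that no approximation is needed if one conditions on the whole dataset and keeps $P$ on both sides of the formula. That selection based on the data leaves a posterior unchanged is classical \cite{Daw94}, as is the linearity of posterior means under conjugate priors \cite{DY79}.

The closest rigorous argument we know is Narayanan's lower bound for Gaussian covariance estimation \cite{Nar25}, which also replaces the parameter by its posterior mean under a conjugate prior. There this step controls an error term, using moment estimates and the closeness of the output to the parameter. Here it gives an exact identity for every output. Gaucher, Linder, Smith, Ullman, and Zakynthinou have a recent exposition of membership inference attacks \cite{GLSUZ26a}, and in \cite{GLSUZ26b} they describe a Bayesian form of the Gaussian lower bound as folklore. We could not consult the full text of \cite{GLSUZ26a}, and we claim no priority over it for Lemma~\ref{lem:accuracy}.

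Feldman, Lyu, and Talwar \cite{FLT26} recover the selection bound for sufficiently small $\delta$ without fingerprinting, including its dependence on the accuracy and on $\varepsilon$. They combine the Gaussian strong data processing inequality, its tensorization, and mutual information bounds for accurate and for private algorithms. Their selection bound uses a different prior from Theorem~\ref{thm:main}. We need none of these tools.

The privacy half of our proof, Lemma~\ref{lem:privacy}, is the standard comparison with a fresh row, and is a shortened form of \cite[Lemma~8]{SU17}. We gain a factor of two from the familiar fact that the positive part of a centered variable carries half of its absolute mean.\footnote{This factor matters for the stated constant. The proof of Lemma~8 in the April 2017 version of \cite{SU17} bounds $\ip{M(X)}{X_i-P}$ by $\frac12\|M(X)\|_1$, whereas only $\|M(X)\|_1$ is valid in general. With that correction alone, the calculation there gives $n\ge\frac2e\gamma\beta\sqrt{k}$.}

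\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

As in \cite{SU17}, subscripts index rows and superscripts index columns. We write $\one$ for the all-ones vector, $z_+$ for $\max\{z,0\}$, and $\topk(p)$ for the sum of the $k$ largest coordinates of $p$. Logarithms are natural. Expectations include the coins of the algorithm, which are independent of everything else.

\subsection{Differential Privacy}

\begin{defn}[\cite{DMNS06,DKMMN06}]
An algorithm $M$ on $(\zo^d)^n$ is \emph{$(\varepsilon,\delta)$-differentially private} if $\PP[M(x)\in T]\le e^{\varepsilon}\,\PP[M(x')\in T]+\delta$ whenever $T$ is a measurable set of outputs and $x,x'$ agree outside a single row.
\end{defn}

\subsection{Beta Distributions}

For $a,b>0$, the density of $\BetaD(a,b)$ on $[0,1]$ is proportional to $p^{a-1}(1-p)^{b-1}$. Its mean is $a/(a+b)$, because $(a-(a+b)p)\,p^{a-1}(1-p)^{b-1}$ is the derivative of $p^a(1-p)^b$ and so has integral zero. This is all that Theorem~\ref{thm:main} requires. The next fact is used only in Section~\ref{sec:topk}.

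\begin{prop}\label{prop:top}
Let $1\le k\le d$ be integers and let $\beta\ge1$. If $P\in[0,1]^d$ has independent $\BetaD(1,\beta)$ coordinates, then $\E\,\topk(P)\ge k\bigl(1-(k/d)^{1/\beta}\bigr)$.
\end{prop}

\begin{proof}
Since $\PP[P^j>t]=(1-t)^\beta$, we may write $P^j=1-(U^j)^{1/\beta}$ with the $U^j$ independent and uniform on $[0,1]$. Take $k$ disjoint blocks of $m=\lfloor d/k\rfloor$ coordinates. The least $U^j$ in a block has mean $1/(m+1)\le k/d$. By concavity of $u\mapsto u^{1/\beta}$, the largest $P^j$ in the block has mean at least $1-(k/d)^{1/\beta}$. Sum over the blocks.
\end{proof}

\section{Proof of the Main Lower Bound (Theorem~\ref{thm:main})}\label{sec:proof}

We prove the theorem with an extra factor $4/e>1$.

\begin{thm}[Theorem~\ref{thm:main}, sharpened]\label{thm:sharp}
The hypotheses of Theorem~\ref{thm:main} imply $n\ge\frac4e\,\gamma\beta\sqrt{k}$.
\end{thm}

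Allowing an asymmetric prior costs nothing, so let $P$ have independent $\BetaD(\alpha,\beta)$ coordinates, where $\alpha,\beta>0$. Given $P$, draw $n+1$ rows $X_0,X_1,\dots,X_n\in\zo^d$ with independent entries $X_i^j$ of mean $P^j$. The dataset is $X=(X_1,\dots,X_n)$, and the row $X_0$ is held out. Let $M$ be $(1,\delta)$-differentially private, with outputs in $\mathbb{R}^d$ of $\ell_1$ norm at most $L$. Put
\[
Y=M(X),\qquad k=\E\|Y\|_2^2,\qquad Z_i=\ip{Y}{X_i-P}\quad(0\le i\le n),
\]
and note that $|Z_i|\le L$.

\subsection{Upper Bound from Privacy}

\begin{lem}\label{lem:privacy}
For $1\le i\le n$, we have $\E Z_i\le\frac e4\sqrt{k}+\delta L$.
\end{lem}

\begin{proof}
Let $X'$ be $X$ with $X_0$ in place of $X_i$. Apply privacy with $P,X_0,\dots,X_n$ fixed, and then average over them. For every $t$ this gives
\[
\PP[Z_i>t]\le e\,\PP\bigl[\ip{M(X')}{X_i-P}>t\bigr]+\delta=e\,\PP[Z_0>t]+\delta,
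\]
where the equality holds because exchanging $X_0$ and $X_i$ preserves the joint law of $P$ and the rows. Integrating over $t\in[0,L]$ yields $\E Z_i\le\E(Z_i)_+\le e\,\E(Z_0)_++\delta L$.

Given $P$ and $Y$, the terms $Y^j(X_0^j-P^j)$ of $Z_0$ are independent and centered, with variances at most $(Y^j)^2/4$. Hence $\E Z_0=0$ and $\E Z_0^2\le k/4$, so $\E(Z_0)_+=\frac12\E|Z_0|\le\frac14\sqrt{k}$.
\end{proof}

\subsection{Lower Bound from Bayes' Rule}

\begin{lem}\label{lem:accuracy}
$\sum_{i=1}^n\E Z_i=\E\ip{Y}{(\alpha+\beta)P-\alpha\one}$.
\end{lem}

\begin{proof}
Let $S=X_1+\dots+X_n$. The density of $P$ given $X$ is proportional to the prior times the likelihood, that is, to
\[
\prod_{j=1}^d (p^j)^{\alpha+S^j-1}(1-p^j)^{\beta+n-S^j-1}.
\]
So, given $X$, the coordinate $P^j$ is $\BetaD(\alpha+S^j,\beta+n-S^j)$, with mean $(\alpha+S^j)/(n+\alpha+\beta)$. Conditioning also on $Y$ changes nothing, as $Y$ is computed from $X$ and independent coins. Rearranging,
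\[
\E\bigl[S-nP\bigm|X,Y\bigr]=\E\bigl[(\alpha+\beta)P-\alpha\one\bigm|X,Y\bigr].
\]
Take the inner product of both sides with $Y$, and then take expectations.
\end{proof}

\subsection{Combining the Bounds}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}]
Take $\alpha=\beta$, $L=d$, and $\delta=\beta\gamma k/(nd)$. The accuracy hypothesis, Lemma~\ref{lem:accuracy}, and Lemma~\ref{lem:privacy} give, in turn,
\[
2\beta\gamma k\;\le\;2\beta\,\E\ip{Y}{P-\tfrac12\one}\;=\;\sum_{i=1}^n\E Z_i\;\le\;\frac e4\,n\sqrt{k}+\beta\gamma k.
\]
Therefore $n\ge\frac4e\gamma\beta\sqrt{k}\ge\gamma\beta\sqrt{k}$.
\end{proof}

\section{Using the Lower Bound: Top-$k$ Selection}\label{sec:topk}

Under a symmetric prior, any fixed set of $k$ columns has average error at most $k/2$, so such a prior says nothing about larger errors. We apply the two lemmas with $\alpha=1$ instead. A typical column then has mean near $0$, while the best columns have means near $1$.

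\begin{cor}\label{cor:topk}
Let $1\le k\le d$ be integers and let $\eta\in(0,1]$. Let $M:(\zo^d)^n\to\zo^d$ be $(1,1/n)$-differentially private and always output a vector with exactly $k$ ones. Suppose that, for every $p\in[0,1]^d$, a dataset $X$ of $n$ independent rows from the product distribution with mean $p$ satisfies
\[
\E\ip{M(X)}{p}\ge\topk(p)-(1-\eta)k.
\]
Then
\[
n\ge\sqrt{k}\left(\frac{\eta\,\log(d/k)}{2\log(2/\eta)}-2\right).
\]
\end{cor}

In particular, error $k/10$ requires $n\ge\sqrt{k}\,\bigl(\frac12\log(d/k)-2\bigr)$.

\begin{proof}
Set $\beta=\log(d/k)/\log(2/\eta)$. The claim is that $n\ge\sqrt{k}\,(\eta\beta/2-2)$, so we may assume $\beta\ge1$. Use the setting of Section~\ref{sec:proof} with $\alpha=1$, $L=k$, and $\delta=1/n$, noting that $\|Y\|_2^2=\ip{Y}{\one}=k$. Since $(k/d)^{1/\beta}=\eta/2$, accuracy and Proposition~\ref{prop:top} give
\[
\E\ip{Y}{P}\ge(1-\eta/2)k-(1-\eta)k=\eta k/2.
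\]
By Lemmas~\ref{lem:accuracy} and~\ref{lem:privacy},
\[
\frac{\eta\beta k}{2}-k\;\le\;\E\ip{Y}{(1+\beta)P-\one}\;=\;\sum_{i=1}^n\E Z_i\;\le\;n\sqrt{k}+k.
\]
Subtract $k$ and divide by $\sqrt{k}$.
\end{proof}

\end{document}
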